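\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\pE}{\widetilde{\mathbb E}}
\newcommand{\SE}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\err}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ain}{A_{\mathrm{in}}}
\newcommand{\Aout}{A_{\mathrm{out}}}
\newcommand{\din}{\delta^{\mathrm{in}}}
\newcommand{\dout}{\delta^{\mathrm{out}}_{\max}}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lap}{Lap}

\title{Multisection with Many Clusters:\\ Semidefinite Programming Beyond the Spectral Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study exact recovery in the Stochastic Block Model with $k$ clusters of size $m=n/k$, when $k$ grows with $n$. Let $a=pm$ and $d=qn$, where $p$ and $q$ are the edge probabilities within and across clusters. Known guarantees for semidefinite programming (SDP) need $a$ to exceed the spectral norm of the noise, which is about $2\sqrt d$. We show that polynomial-size SDPs cross this barrier and reach the conjectured limit of all efficient algorithms, even against a monotone adversary.

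When $d$ and $\log n$ are at most a small power of $k$, a constant level of the sum-of-squares relaxation of multisection is tight as soon as $a\ge(1+\eps)\max\{\sqrt d,\log n\}$. The two terms are the Kesten--Stigum threshold and the information-theoretic threshold, each with its sharp constant. When $k=n^\chi\gg\sqrt n$ and $d$ is a rational power of $n$, a second SDP recovers the clusters as soon as $a\ge d^{1-\chi}\log n$. This is polynomially below the Kesten--Stigum threshold and matches the known low-degree lower bound up to logarithms. Finally, at logarithmic density, triangle inequalities make the standard SDP tight down to the information-theoretic threshold for all $k\le\log n$.
\end{abstract}

\section{Introduction}

A tight semidefinite relaxation does three things at once. It finds the hidden partition of a random graph, it proves that no better partition exists, and it keeps working when an adversary makes the clusters more pronounced. This paper asks how much signal these guarantees cost when there are many clusters.

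We work with the Stochastic Block Model (SBM) $\mathcal G_{p,q,k}$. Its $n=km$ vertices are split into hidden clusters $P_1,\dots,P_k$ of size $m$. Pairs are joined independently, with probability $p$ inside a cluster and $q<p$ otherwise. The task of \emph{exact recovery} is to find the whole partition with probability $1-o(1)$. A \emph{monotone adversary} \cite{FK01} sees the graph and the partition, and may add any edges inside clusters and delete any edges between clusters. Throughout we write
\[
a=pm,\qquad d=qn .
\]

Agarwal, Bandeira, Koiliaris and Kolla \cite{ABKK15} showed that, at logarithmic density, a natural SDP attains the information-theoretic threshold for $k=o(\log n)$. Their guarantee departs from that threshold at $k=\Theta(\log n)$, and they asked whether the loss is necessary or is due to the SDP approach. For that particular SDP the loss is now known to be real \cite{HWX16b,GFL26}. Moreover, every tightness proof we know of passes through the norm of the centered adjacency matrix, which is about $2\sqrt d$. We call this the \emph{spectral barrier}.

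The conjectured limit of efficient algorithms is lower. For $k=n^\chi$ and $d\to\infty$ it is the Kesten--Stigum threshold $a=\sqrt d$ when $\chi<1/2$. When $\chi>1/2$ it is $a=d^{1-\chi}$, up to logarithms \cite{CMSW25,CGV25a}. The algorithms that reach these limits count walks or other small subgraphs. They certify nothing, and their analyses rely on the exact law of the graph. We show that semidefinite programming reaches both limits. The programs are defined in Section~\ref{sec:sdp}.

\begin{theorem}\label{thm:ks}
For every $\eps>0$ there are constants $D$ and $c>0$ with the following property. Let $G\sim\mathcal G_{p,q,k}$, where $\max\{d,\log n\}\le k^c$ and
\[
a\ \ge\ (1+\eps)\max\{\sqrt d,\ \log n\}.
\]
With probability $1-o(1)$, the level-$D$ relaxation \eqref{eq:sos} is tight for $G$ and for every graph that a monotone adversary can produce from $G$.
\end{theorem}

For example, take $k=n^{1/3}$, $p=\alpha\log n/m$ and $q=\beta\log^2n/n$. An SDP of polynomial size is then tight whenever $\alpha>\max\{1,\sqrt\beta\}$. If $\alpha<1$, exact recovery is impossible. If $\alpha<\sqrt\beta$, low-degree polynomials fail even at weak recovery, with no adversary present (Section~\ref{sec:opt}). So in this regime robustness and a certificate of optimality come at no cost in the threshold.

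Beyond $\sqrt n$ clusters we gain a polynomial factor.

\begin{theorem}\label{thm:logdensity}
For every rational $\theta\in(0,1)$ there is a constant $D$ with the following property. Let $G\sim\mathcal G_{p,q,k}$, where $d\le n^\theta$ and
\[
a\ \ge\ m^{\theta}\log n .
\]
With probability $1-o(1)$, whatever the monotone adversary does, the level-$D$ program \eqref{eq:exp} is feasible and every feasible solution gives the hidden partition.
\end{theorem}

If $k=n^\chi$ and $d=n^\theta$, then $m^\theta=d^{1-\chi}$. For $k=n^{2/3}$ and $d=n^{1/2}$ the theorem needs $a\ge n^{1/6}\log n$, while the spectral barrier is at $2n^{1/4}$. Irrational exponents are covered with a loss of $n^\eps$, by rounding $\theta$ up.

We also return to the regime in which the question of \cite{ABKK15} was asked.

\begin{theorem}\label{thm:log}
Let $p=\alpha\log m/m$ and $q=\beta\log m/m$ with fixed $\alpha>\beta>0$, and let $k/\log n\to\gamma\in[0,\infty)$. Suppose that
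\[
\sqrt\alpha-\sqrt\beta>1\qquad\text{and}\qquad \alpha-\beta>2\sqrt{\beta\gamma}.
\]
With probability $1-o(1)$, the SDP \eqref{eq:basic} with the triangle inequalities \eqref{eq:tri} is tight, also against a monotone adversary. For $\gamma\le1$ the second condition follows from the first.
\end{theorem}

Theorem~\ref{thm:ks} comes from the following more precise statement, which trades the number of clusters against the constant.

\begin{theorem}\label{thm:main}
Fix an even integer $\ell\ge2$, $\kappa>0$ and $\eps\in(0,1)$. There is $D=O(\ell^2/\eps)$ with the following property. Let $G\sim\mathcal G_{p,q,k}$, where $d/\log n\to\infty$, $d^{\ell/2}\le\kappa k$ and
\[
a\ \ge\ (1+\eps)\max\bigl\{(\ell+1+\kappa)^{1/\ell}\sqrt d,\ \log n\bigr\}.
\]
With probability $1-o(1)$, the level-$D$ relaxation \eqref{eq:sos} is tight.
\end{theorem}

For $\ell=2$ the constant is $\sqrt{3+\kappa}$. It beats the spectral barrier as soon as $d/k$, the expected number of neighbors in a given foreign cluster, drops below one. The constant is about $1.50$ for $k\gg d^2$, about $1.38$ for $k\gg d^3$, and it tends to $1$.

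\subsection{Related Previous and Parallel Work}

The threshold for two clusters is due to Abbe, Bandeira and Hall \cite{ABH16} and to Mossel, Neeman and Sly \cite{MNS15}. SDPs attain the threshold for fixed $k$ \cite{HWX16a,PW17} and for $k=o(\log n)$ \cite{ABKK15}. For general $k$, Chen and Xu \cite{CX16} proved tightness of a convex program when $m^2(p-q)^2\ge C(mp\log n+nq)$ for a large constant $C$. Hajek, Wu and Xu \cite{HWX16b} showed that the standard SDP is suboptimal once $k\ge C\log n$.

Guo, Fang and Lu \cite{GFL26} recently found the exact tightness threshold of that SDP for $k\sim\gamma\log n$. It fails below the spectral barrier. For every $\gamma>0$ it also fails just above the information-theoretic threshold, because of rare vertices of atypical degree. In the random model they recover the clusters by rounding and refinement, in the same region as Theorem~\ref{thm:log}. What Theorem~\ref{thm:log} adds is tightness, and with it a certificate and robustness.

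The Kesten--Stigum threshold was predicted to be the computational limit in \cite{DKMZ11}. Chin, Mossel, Sohn and Wein \cite{CMSW25} supported this for $k\ll\sqrt n$, and discovered that it can be crossed for $k\gg\sqrt n$. Carpentier, Giraud and Verzelen \cite{CGV25a,CGV25b} gave motif-counting algorithms and low-degree lower bounds in the second range. For two clusters and bounded degree, Moitra, Perry and Wein \cite{MPW16} proved that a monotone adversary does move the weak recovery threshold. Algorithms that reach the Kesten--Stigum threshold under a small fraction of corrupted edges appear in \cite{BMR21,DdNS21}. A monotone adversary has no such budget.

Our proofs use several known ideas. Kahale \cite{Kah95} showed that small sets in Ramanujan graphs have average degree at most about $\sqrt d$, half of what the eigenvalue bound gives. The link between such bounds and non-backtracking walks appears in \cite{HMMP24}, and goes back to the Moore bound \cite{AHL02}. Theorem~\ref{thm:main} rests on a constant-degree sum-of-squares proof of a weighted bound of Kahale's type. Theorem~\ref{thm:logdensity} uses the caterpillars of the log-density method for densest subgraph \cite{BCCFV10}, in the balanced form of \cite{BC18}, and a standard bound on extension counts \cite{Spe90}.

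\subsection{Preliminaries}

\noindent\textbf{Notation.} Logarithms are natural. We write $J$ for the all-ones matrix, $X\bullet Y=\Tr(X^TY)$, and $\|X\|$ for the spectral norm. Sums over $u,v$ run over ordered pairs. The index of the cluster containing $v$ is $P(v)$. The adjacency matrix is $A=\Ain+\Aout$, where $\Ain$ holds the edges inside clusters and $\Aout$ holds the \emph{cross} edges. Let $\delta_{v\to t}$ be the number of neighbors of $v$ in $P_t$, and put
\[
\din(v)=\delta_{v\to P(v)},\qquad \dout=\max_v\max_{t\ne P(v)}\delta_{v\to t}.
\]
Let $Y^*_{uv}$ be $1$ if $P(u)=P(v)$ and $0$ otherwise. Then $\Pi=I-Y^*/m$ is the projection onto vectors that sum to zero on every cluster. For a symmetric matrix $X$, its Laplacian is $\Lap(X)=\operatorname{diag}(X\one)-X$.

Apart from the Chernoff and Bernstein bounds and the sunflower lemma, the only outside result we need is the following.

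\begin{fact}[{\cite[Section 4]{LvHY18}}]\label{fact:norm}
Let $X$ be a symmetric $n\times n$ matrix whose entries on and above the diagonal are independent, centered and bounded by $1$ in absolute value. Suppose $\sum_v\E X_{uv}^2\le\sigma^2$ for all $u$. For every $\eta>0$ there is $C_\eta$ such that $\|X\|\le(2+\eta)\sigma+C_\eta\sqrt{\log n}$ with probability at least $1-1/n$.
\end{fact}

\noindent\textbf{Paper Organization.} Section~\ref{sec:sdp} defines the programs and discusses optimality. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:adv} treats the adversary and deduces Theorem~\ref{thm:ks}. The Appendix contains the proofs of one spectral lemma and of Theorems~\ref{thm:logdensity} and~\ref{thm:log}.

\section{SDP relaxations and main results}\label{sec:sdp}

The maximum likelihood estimator solves the multisection problem: find $k$ parts of size $m$ that contain as many edges as possible. The relaxation studied in \cite{ABKK15} is
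\begin{equation}\label{eq:basic}
\max\ A\bullet Y\qquad\text{s.t.}\qquad Y\succeq0,\quad Y_{uv}\ge0,\quad Y_{vv}=1,\quad Y\one=m\one .
\end{equation}
It can be strengthened by the triangle inequalities
\begin{equation}\label{eq:tri}
Y_{uv}+Y_{vw}-Y_{uw}\le1\qquad(\forall\,u,v,w).
\end{equation}
We call a relaxation \emph{tight} if every optimal solution has $Y=Y^*$.

For a labelling of the vertices by $[k]$, let $z_{vc}$ be the indicator that $v$ has label $c$. We regard polynomials in $z$ as functions of the labelling. A \emph{pseudo-partition of level $D$} is a linear functional $\pE$ on polynomials of degree at most $2D$ such that
\[
\pE[1]=1,\qquad \pE[g^2]\ge0\ \ (\deg g\le D),\qquad \pE\Bigl[g\cdot\Bigl(\sum_vz_{vc}-m\Bigr)\Bigr]=0\ \ (\deg g<2D,\ c\in[k]).
\]
The level-$D$ sum-of-squares relaxation is
\begin{equation}\label{eq:sos}
\max\ A\bullet Y\qquad\text{s.t.}\qquad Y_{uv}=\sum_c\pE[z_{uc}z_{vc}],\quad \pE\text{ a pseudo-partition of level }D .
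\end{equation}
This is an SDP of size $n^{O(D)}$, and it does not use $p$ or $q$. For $D\ge2$ its matrix $Y$ satisfies the constraints in \eqref{eq:basic} and \eqref{eq:tri}. Indeed, $z_{uc}z_{vc}$ and $(z_{uc}-z_{vc})(z_{wc}-z_{vc})$ take values in $\{0,1\}$, so each equals its own square.

The program of Theorem~\ref{thm:logdensity} looks for a partition together with a bounded-degree expander inside each part. Add a Boolean variable $w_{uv}=w_{vu}$ for each observed edge, and set $w_{uv}=0$ for other pairs. Let $\pE$ be a functional on polynomials in $(z,w)$ with the three properties above. Define $Y$ as before, and let $H_{uv}=\sum_c\pE[w_{uv}z_{uc}z_{vc}]$. The program asks for $\pE$ such that
\begin{equation}\label{eq:exp}
\Lap(H)\succeq\frac a2\Bigl(I-\frac Ym\Bigr),\qquad\quad \pE\Bigl[g\cdot\Bigl(2a-\sum_uw_{uv}\Bigr)\Bigr]\ge0 ,
\end{equation}
for every vertex $v$ and every product $g$ of at most $D$ factors of the form $z_{uc}$, $w_{uu'}$ or $1-w_{uu'}$. This is again an SDP of size $n^{O(D)}$.

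Our proofs consist of linear inequalities in $\pE$ with polynomially bounded coefficients. It therefore suffices to solve these programs to inverse-polynomial accuracy and round $Y$ entrywise.

\subsection{Optimality of the theorems}\label{sec:opt}

Suppose $m\ge n^{\Omega(1)}$ and $a\le(1-\eps)\log n$. A vertex has $\din(v)=0$ with probability $(1-p)^{m-1}\ge n^{-1+\Omega(1)}$. For two vertices, the joint probability exceeds the product by a factor of at most $1/(1-p)=1+o(1)$. By the second moment method there are two such vertices in different clusters. Swapping them does not lower the likelihood, so exact recovery is impossible. Hence the term $\log n$ in Theorem~\ref{thm:ks} is sharp. The first condition of Theorem~\ref{thm:log} is necessary by \cite{ABKK15}.

The remaining conditions match low-degree lower bounds, which were proved for independent uniform labels. For $k\le n^{1/2-\Omega(1)}$, in the range of Theorem~\ref{thm:ks}, polynomials of degree $n^{\Omega(1)}$ have vanishing correlation with $Y^*_{uv}$ when $a\le(1-\eps)\sqrt d$ \cite{CMSW25}. For $k=n^\chi$ with $\chi>1/2$, polynomials of degree $O(\log n)$ fail when $m(p-q)\le d^{1-\chi}/\operatorname{polylog}n$ \cite{CGV25a}. These bounds are the accepted evidence of hardness, though not proofs of it.

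Two ranges remain open. For $\log n\ll k\le d^{O(1)}$, the known SDP guarantees, including ours, stay a constant factor above the Kesten--Stigum threshold. For $k\gg\sqrt n$ and $d=n^{o(1)}$, Theorem~\ref{thm:ks} applies but does not reach $d^{1-\chi}$.

Here is the intuition behind Theorem~\ref{thm:main}. Suppose a false cluster $S$ of size $m$ has average degree $\lambda\sqrt d$ in the cross edges. Then it should contain about $m\lambda^\ell d^{\ell/2}$ non-backtracking walks of length $\ell$. The spectrum allows only about $m\bigl((\ell+1)d^{\ell/2}+d^\ell/k\bigr)$ such walks with both ends in $S$. Hence $\lambda^\ell\le\ell+1+\kappa$.

There are two difficulties. First, the usual lower bounds on non-backtracking walks prune vertices or use entropy, and neither step has low degree. We instead damp the vertices with $\Omega(d)$ neighbors in $S$ by a polynomial weight, after which ordinary walks rarely backtrack. Second, tightness needs a bound proportional to the distance from $Y^*$, however small that distance is. We get it by weighting each vertex with the fraction of its true cluster that it has lost.

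\section{Proof of the main theorem}\label{sec:proof}

\subsection{The distance to the hidden partition}

For $Y$ feasible for \eqref{eq:basic}, define
\[
y_{vt}=\frac1m\sum_{u\in P_t}Y_{uv},\qquad e_v=1-y_{v,P(v)},\qquad \err=\sum_ve_v,\qquad Z=\Pi Y\Pi .
\]
We have $y_{vt}\ge0$ and $\sum_{t\ne P(v)}y_{vt}=e_v$. Also $Z\succeq0$ and
\begin{equation}\label{eq:trace}
\Tr Z=n-Y\bullet Y^*/m=\err .
\end{equation}
The row sums show that $\err=0$ only if $Y=Y^*$.

Now let $Y$ come from a pseudo-partition. For a polynomial $F$ in Boolean variables $x_1,\dots,x_n$, put
\[
\SE[F]=\sum_{c}\pE[F(z_{1c},\dots,z_{nc})].
\]
Thus $\SE[x_v]=1$, $\SE[x_ux_v]=Y_{uv}$ and $\SE[F\sum_vx_v]=m\,\SE[F]$.

Write $F\unlhd F'$ if $F'-F$ is a nonnegative combination of products of factors $x_v$ and $1-x_v$, the empty product included. Such inequalities can be added, and can be multiplied when all sides are $\unrhd\,0$. Each product is its own square, so $F\unrhd0$ implies $\SE[Fg^2]\ge0$ for every $g$. All degrees below are bounded in terms of the fixed parameters, and we take $D$ larger than all of them.

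If $0\unlhd \rho\unlhd1$ and $0\unlhd\rho_i\unlhd1$, then
\begin{equation}\label{eq:rules}
1-\prod_i(1-\rho_i)\unlhd\sum_i\rho_i,\qquad\quad L\rho(1-\rho)^L\unlhd\sum_{j<L}\rho(1-\rho)^j\unlhd1 .
\end{equation}
Both follow by telescoping. Define
\[
\pi_t=\frac1m\sum_{u\in P_t}x_u,\qquad f_v=x_v\,(1-\pi_{P(v)}).
\]
Then $0\unlhd\pi_t\unlhd1$, $0\unlhd f_v\unlhd x_v$ and $x_vf_v=f_v$.

\begin{lemma}\label{lem:weights}
We have $\SE[f_v]=e_v$ and $\SE[f_v^2]\le Z_{vv}$. For $j\in\{1,2\}$,
\[
x_ux_v\ \unlhd\ f_u^jf_v^j+j\,\bigl(x_u\pi_{P(v)}+x_v\pi_{P(u)}\bigr),
\qquad\text{and}\qquad
\sum_{u,v}(\Aout)_{uv}\,\SE[x_u\pi_{P(v)}]\le\dout\,\err .
\]
\end{lemma}

\begin{proof}
Since $\SE[x_v\pi_t]=y_{vt}$, the first claim is the definition of $e_v$. For the second, note that $Z_{vv}=\SE[(x_v-\pi_{P(v)})^2]$ and $(x_v-\pi_{P(v)})^2=f_v^2+(1-x_v)\pi_{P(v)}^2$. For the third, write $f_u^jf_v^j=x_ux_v(1-\pi_{P(u)})^j(1-\pi_{P(v)})^j$ and use \eqref{eq:rules}. The last sum equals $\sum_u\sum_{t\ne P(u)}\delta_{u\to t}\,y_{ut}$.
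\end{proof}

\subsection{False clusters are sparse}

Fix $\ell$ and $\kappa$ as in Theorem~\ref{thm:main}, and let $\Theta=\ell+1+\kappa$. In this subsection $A_0$ is the adjacency matrix of any graph on $[n]$ such that
\begin{equation}\label{eq:A0}
\text{all degrees are }(1+o(1))d,\qquad \Bigl\|A_0-\frac dnJ\Bigr\|\le(2+o(1))\sqrt d,\qquad d\to\infty,\qquad d^{\ell/2}\le\kappa k .
\end{equation}
Let $W=A_0/\sqrt d$. Let $(N_j)_{uv}$ be $d^{-j/2}$ times the number of non-backtracking walks of length $j$ from $u$ to $v$. The next lemma is proved in Appendix~\ref{app:nb}.

\begin{lemma}\label{lem:nb}
Let $F$ be positive semidefinite and entrywise nonnegative, with $J\bullet F\le m\Tr F$. Then, uniformly in $F$,
\[
W^2\bullet F=O(\Tr F),\qquad N_\ell\bullet F\le(\Theta+o(1))\Tr F .
\]
\end{lemma}

\begin{lemma}\label{lem:sparse}
Let $\tau=(1+\eps/2)\Theta^{1/\ell}$. There is $D=O(\ell^2/\eps)$ such that, for every pseudo-partition of level $D$ and every $U\subseteq[n]$,
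\[
\sum_{u,v\in U}(A_0)_{uv}\,\SE[f_u^2f_v^2]\ \le\ (\tau+o(1))\sqrt d\,\sum_{v\in U}\SE[f_v^2].
\]
The $o(1)$ term does not depend on the pseudo-partition or on $U$.
\end{lemma}

\begin{proof}
Within this proof, redefine $f_v=0$ for $v\notin U$. The matrix $F=\SE[ff^T]$ is positive semidefinite and entrywise nonnegative. Since $x_vf_v=f_v$, Lagrange's identity gives
\[
\Bigl(\sum_ux_u\Bigr)\Bigl(\sum_vf_v^2\Bigr)-\Bigl(\sum_vf_v\Bigr)^2=\frac12\sum_{u,v}(x_uf_v-x_vf_u)^2 .
\]
Hence $J\bullet F\le m\Tr F$, and Lemma~\ref{lem:nb} applies to $F$.

Let $L$ be an integer to be chosen, and define
\[
\rho_v=\frac1{2d}\sum_u(A_0)_{uv}f_u,\qquad \phi_v=f_v(1-\rho_v)^L,\qquad Q_{uv}=\phi_uW_{uv}\phi_v,\qquad \mu_j=\SE[f^TQ^jf].
\]
Degrees are at most $2d$, so $0\unlhd\rho_v\unlhd1$ and $0\unlhd\phi_v\unlhd f_v$. Note that $\mu_0=\Tr F$.

\emph{Step 1: the $\mu_j$ behave like moments.} For a real polynomial $g$ of degree at most $\ell/2$ we have $\SE[\|g(Q)f\|^2]\ge0$. A nonnegative univariate polynomial is a sum of squares. So the linear map $y^j\mapsto\mu_j$ is nonnegative on all nonnegative polynomials of degree at most $\ell$. Apply it to $1+y^\ell-y^{\ell-2}$ and to $y^\ell-\ell\tau^{\ell-1}y+(\ell-1)\tau^\ell$. This gives
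\begin{equation}\label{eq:mom}
\mu_{\ell-2}\le\mu_0+\mu_\ell,\qquad\quad \ell\tau^{\ell-1}\mu_1\le\mu_\ell+(\ell-1)\tau^\ell\mu_0 .
\end{equation}

\emph{Step 2: walks in $Q$ rarely backtrack.} By \eqref{eq:rules},
\[
(Q^2)_{vv}=\frac{\phi_v^2}{d}\sum_u(A_0)_{uv}\phi_u^2\ \unlhd\ 2\rho_v(1-\rho_v)^L\ \unlhd\ \frac2L .
\]
Expand $Q^\ell$ as a sum over walks $v_0,\dots,v_\ell$. The non-backtracking walks contribute at most $N_\ell$, entrywise in the order $\unlhd$. For $1\le i<\ell$, the walks with $v_{i-1}=v_{i+1}$ contribute
\[
Q^{i-1}\operatorname{diag}(Q^2)\,Q^{\ell-i-1}\ \unlhd\ \frac2L\,Q^{\ell-2},
\]
where $\operatorname{diag}(Q^2)$ is the diagonal part of $Q^2$. Multiply by $f_{v_0}f_{v_\ell}$, sum, and apply $\SE$. With Lemma~\ref{lem:nb} and \eqref{eq:mom},
\[
\mu_\ell\le N_\ell\bullet F+\frac{2\ell}L\mu_{\ell-2}\le(\Theta+o(1))\mu_0+\frac{2\ell}L(\mu_0+\mu_\ell).
\]
Since $\tau^\ell\ge(1+\eps)\Theta$, a choice $L=O(\ell/\eps)$ yields $\mu_\ell\le\tau^\ell\mu_0$ for large $n$. The second inequality in \eqref{eq:mom} then gives $\mu_1\le\tau\mu_0$.

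\emph{Step 3: the damping removes few edges.} We have
\[
f^TQf=\sum_{u,v}W_{uv}f_u^2f_v^2(1-\rho_u)^L(1-\rho_v)^L .
\]
By \eqref{eq:rules}, symmetry, and the identity $\rho_u=(Wf)_u/(2\sqrt d)$,
\[
\sum_{u,v}W_{uv}f_u^2f_v^2-f^TQf\ \unlhd\ 2L\sum_u\rho_u\,(Wf)_u=\frac L{\sqrt d}\,\|Wf\|^2 .
\]
Lemma~\ref{lem:nb} gives $\SE[\|Wf\|^2]=W^2\bullet F=O(\mu_0)$. Therefore $\sum_{u,v}W_{uv}\SE[f_u^2f_v^2]\le(\tau+o(1))\mu_0$, as claimed. All degrees used are $O(\ell L)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Choose a small constant $\eta>0$ such that $\tau\sqrt d\le(1-3\eta)a$. Let $T=\{v:\din(v)<(1-\eta)a\}$. Note that $m\ge a\to\infty$. If $\eta$ is small enough, the following hold with probability $1-o(1)$.

\begin{enumerate}
\item[(a)] \emph{$\din(v)\ge\eta a$ for all $v$.} By the Chernoff bound, a given vertex fails with probability at most $\exp(-(1-\eta+\eta\log\eta-o(1))a)\le n^{-1-\eps/2}$.

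\item[(b)] \emph{$\|\Ain-\E\Ain\|=O(\sqrt a)$.} This is Fact~\ref{fact:norm}, as $a\ge\log n$.

\item[(c)] \emph{$\dout=o(a)$.} For $t\ne P(v)$, the variable $\delta_{v\to t}$ has mean $d/k\le\kappa$, so it is at least $j$ with probability at most $\kappa^j/j!$. Take $j=\lceil4\log n/\log\log n\rceil$.

\item[(d)] \emph{Every vertex has $O(1)$ cross edges into $T$.} A vertex lies in $T$ with probability at most $e^{-\eta^2a/3}$. By Markov's inequality, $|T|\le ne^{-\eta^2a/4}$ with probability $1-o(1)$. Since $d\le a^2$ and $a\ge\log n$, we then have $q|T|\le n^{-\eta^2/5}$. The set $T$ is independent of $\Aout$. So the probability that some vertex has $\lceil10/\eta^2\rceil$ cross edges into $T$ is at most $1/n$.

\item[(e)] \emph{$\Aout\le A_0$ entrywise, for some $A_0$ satisfying \eqref{eq:A0}.} Add independent edges of probability $q$ inside the clusters to $\Aout$. The result is an Erd\H os--R\'enyi graph with $d/\log n\to\infty$. Apply the Chernoff bound and Fact~\ref{fact:norm}.
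\end{enumerate}

Fix such a graph and any pseudo-partition of level $D$.

\emph{The loss inside clusters.} Since $Y_{vv}=1$ and $\Lap(\Ain)=\Pi\Lap(\Ain)\Pi$,
\[
\Ain\bullet(Y^*-Y)=\Lap(\Ain)\bullet Y=\Lap(\Ain)\bullet Z=\sum_v\din(v)Z_{vv}-\Ain\bullet Z .
\]
We have $\E\Ain=p(Y^*-I)$ and $Y^*\bullet Z=0$. So (b) and \eqref{eq:trace} give $\Ain\bullet Z\le O(\sqrt a)\err$. With (a),
\begin{equation}\label{eq:in}
\Ain\bullet(Y^*-Y)\ \ge\ \eta a\sum_{v\in T}Z_{vv}+(1-\eta)a\sum_{v\notin T}Z_{vv}-o(a)\err .
\end{equation}

\emph{The gain across clusters.} By Lemma~\ref{lem:weights} with $j=2$, and (c),
\[
\Aout\bullet Y\le\sum_{u,v}(\Aout)_{uv}\,\SE[f_u^2f_v^2]+o(a)\err .
\]
For $u\in T$ use $\SE[f_u^2f_v^2]\le\SE[f_v]=e_v$. By (d), the pairs meeting $T$ contribute $O(\err)$ in total. For the other pairs use (e), Lemma~\ref{lem:sparse} with $U=[n]\setminus T$, and $\SE[f_v^2]\le Z_{vv}$. For large $n$ this gives
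\begin{equation}\label{eq:out}
\Aout\bullet Y\ \le\ (1-2\eta)a\sum_{v\notin T}Z_{vv}+o(a)\err .
\end{equation}

Subtract \eqref{eq:out} from \eqref{eq:in}, and use $\Aout\bullet Y^*=0$ and \eqref{eq:trace}. We obtain
\[
A\bullet(Y^*-Y)\ \ge\ (\eta-o(1))\,a\,\err .
\]
The right side is positive unless $Y=Y^*$. \qed

\section{Note about the Monotone Adversary}\label{sec:adv}

Tightness survives monotone changes, by the argument of Feige and Kilian \cite{FK01}. Let $A'$ be produced from $A$ by the adversary. Every feasible $Y$ has entries in $[0,1]$. So $A'-A$ and $Y^*-Y$ are both nonnegative inside clusters and both nonpositive across them. Hence
\[
A'\bullet(Y^*-Y)\ \ge\ A\bullet(Y^*-Y).
\]
The feasible set does not depend on the graph, so tightness for $A$ implies tightness for $A'$. This applies to \eqref{eq:sos}, and to \eqref{eq:basic} with \eqref{eq:tri}.

\begin{proof}[Proof of Theorem~\ref{thm:ks}]
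We may assume $\eps<1$. Choose an even $\ell$ with $(1+\eps/4)(\ell+2)^{1/\ell}\le1+\eps$, and let $c=1/\ell$. Put $d'=\max\{d,\log^2n\}$. Then $d'^{\,\ell/2}\le k$ and $a\ge(1+\eps)\sqrt{d'}$. So Theorem~\ref{thm:main} applies to $G'\sim\mathcal G_{p,d'/n,k}$, with $\kappa=1$ and with $\eps/4$ in place of $\eps$. We can couple the graphs so that $G$ arises from $G'$ by deleting cross edges. Then $G$ and all its monotone modifications are monotone modifications of $G'$.
\end{proof}

The proof shows that $D$ can be taken polynomial in $1/\eps$.

\appendix

\section{Proof of Lemma~\ref{lem:nb}}\label{app:nb}

We first make the graph exactly regular. Choose $\eta=o(1)$ with $\eta\ge d^{-1/4}$ such that all degrees lie in $[(1-\eta)d,(1+\eta)d]$. Put
\[
d_+=(1+2\eta)d,\qquad \omega=d_+\one-A_0\one,\qquad R=\frac{\omega\omega^T}{\one^T\omega},\qquad \widetilde W=\frac{A_0+R}{\sqrt d}.
\]
The entries of $\omega$ lie in $[\eta d,3\eta d]$, so those of $R$ lie in $[0,9\eta d/n]$. Also $\widetilde W\one=(d_+/\sqrt d)\one$.

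Let $\Pi_0=I-J/n$. Then $\Pi_0\omega=-\Pi_0(A_0-\frac dnJ)\one$ has squared norm at most $5dn$. So $\|\Pi_0R\Pi_0\|\le5/\eta=o(\sqrt d)$. Hence the eigenvalues of $\widetilde W$ on $\one^\perp$ have absolute value at most $2+o(1)$.

Let $g$ be a fixed monic polynomial of degree $j\le\ell$. We have $g(\widetilde W)=g(\widetilde W)\Pi_0+g(d_+/\sqrt d)J/n$, and $d^{j/2}\,J\bullet F/n\le\kappa\Tr F$. Therefore
\begin{equation}\label{eq:poly}
g(\widetilde W)\bullet F\le\Bigl(\max_{[-2,2]}|g|+\kappa+o(1)\Bigr)\Tr F .
\end{equation}
The row sums of $W$ and $\widetilde W$ are at most $d_+/\sqrt d$. By telescoping, the entries of $\widetilde W^i-W^i$ lie between $0$ and $O(\eta d^{i/2}/n)$ for $i\le\ell$. As $F$ is entrywise nonnegative, \eqref{eq:poly} also holds with $W$ in place of $\widetilde W$. In particular $W^i\bullet F=O(\Tr F)$ for all $i\le\ell$.

Define the Chebyshev polynomials by $U_0=1$, $U_1=y$ and $U_{j+1}=yU_j-U_{j-1}$. They are monic and satisfy $|U_j|\le j+1$ on $[-2,2]$. The non-backtracking matrices satisfy $N_0=I$, $N_1=W$ and
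\[
N_{j+1}=WN_j-\Delta_jN_{j-1}.
\]
Here $\Delta_j$ is diagonal, with entries $\deg(v)/d$ for $j=1$ and $(\deg(v)-1)/d$ for $j\ge2$. These entries are $1+o(1)$, and $0\le N_j\le W^j$ entrywise. Induction on $j$ gives
\[
|N_j-U_j(W)|\le o(1)\sum_{i\le j}W^i\qquad\text{entrywise, for }j\le\ell .
\]
Hence $N_\ell\bullet F\le U_\ell(W)\bullet F+o(\Tr F)\le(\ell+1+\kappa+o(1))\Tr F$. \qed

\section{Proof of Theorem~\ref{thm:logdensity}}\label{app:ld}

Write $\theta=r/s$ with positive integers $r<s$, and put $b=s-r$. Couple $G$ with an Erd\H os--R\'enyi graph $A_0$ of edge probability $q_0=n^{-b/s}$ so that $\Aout\le A_0$. The cross edges that remain after the adversary acts are also edges of $A_0$.

Since $m\ge a\ge\log n$, we have $m\to\infty$ and $a/\log n\to\infty$. Also $qm\le m^\theta$. With probability $1-o(1)$, therefore, the original graph satisfies
\[
\din(v)=(1+o(1))a\ \ (\forall v),\qquad \|\Ain-\E\Ain\|=o(a),\qquad \dout=O(m^\theta+\log n)=o(a).
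\]

\emph{Feasibility.} Take the hidden partition, and let $w$ indicate the edges of $\Ain$. The adversary cannot delete these edges. Their degrees are at most $2a$, and
\[
\Lap(\Ain)\succeq\bigl(\min_v\din(v)-\|\Ain-\E\Ain\|\bigr)\Pi\succeq\tfrac a2\Pi .
\]
So \eqref{eq:exp} is feasible. It remains to show that every feasible solution has $\err=0$.

\subsection{A tree with few extensions}

Let $\cT_0$ be the following tree. Take a path on the vertices $1,\dots,b$. Attach $\lfloor ir/b\rfloor-\lfloor(i-1)r/b\rfloor$ new leaves to vertex $i$, and one further leaf to vertex $1$. Call the attached leaves \emph{roots}. The tree has $r+1$ roots and $s$ edges.

\begin{lemma}\label{lem:ext}
With probability $1-o(1)$, every placement of the roots in $[n]$ extends to $O(\log^bn)$ injective homomorphisms from $\cT_0$ to $A_0$.
\end{lemma}

\begin{proof}
For $I\subseteq[b]$ let $e(I)$ be the number of edges of $\cT_0$ that meet $I$. We claim that $e(I)\ge|I|s/b$. Different maximal intervals of $I$ meet disjoint sets of edges, so we may assume $I=\{i+1,\dots,j\}$. Each vertex of $I$ has an edge to its left, where for vertex $1$ we use the further leaf. There are also $\lfloor jr/b\rfloor-\lfloor ir/b\rfloor$ other edges to roots. If $j=b$, this number is at least $|I|r/b$. If $j<b$, it exceeds $|I|r/b-1$, and the edge $\{j,j+1\}$ makes up the difference. This proves the claim, and so $n^{|I|}q_0^{e(I)}\le1$.

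Let $M=\lceil\log n\rceil$ and $M'=(b^2+1)M$. Suppose some placement has more than $b!\,M'^{\,b}$ extensions $\varphi$. View each as the $b$-element set $\{(i,\varphi(i)):i\in[b]\}$. By the sunflower lemma \cite{ER60}, any family of more than $b!\,M'^{\,b}$ sets of size $b$ contains $M'$ sets whose pairwise intersections all coincide. So there are $M'$ extensions and a nonempty $I\subseteq[b]$ such that the extensions agree outside $I$ and are pairwise different at each position in $I$.

Each of the sets $\varphi(I)$ meets at most $b^2$ others. So we can select $M$ extensions for which these sets are disjoint. They use $Me(I)$ distinct edges that meet these sets. The expected number of such configurations is at most
\[
\sum_{I\ne\emptyset}n^{s+1}\,\frac{\bigl(n^{|I|}q_0^{e(I)}\bigr)^M}{M!}\le\frac{2^bn^{s+1}}{M!}=o(1).\qedhere
\]
\end{proof}

\subsection{Counting trees in a feasible solution}

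Fix a feasible solution. Extend $\SE$ to polynomials in $(x,w)$, leaving $w$ unchanged. Extend $\unlhd$ by allowing the factors $w_{uv}$ and $1-w_{uv}$. Put $K_{uv}=w_{uv}/(2a)$ if $P(u)\ne P(v)$, and $K_{uv}=0$ otherwise. For a tree $\cT$ define
\[
h(\cT)=\sum_{\varphi:V(\cT)\to[n]}\SE\Bigl[\prod_{i\in V(\cT)}f_{\varphi(i)}\prod_{ij\in E(\cT)}K_{\varphi(i)\varphi(j)}\Bigr].
\]
All terms are nonnegative, and a single vertex has $h=\err$. We only use trees with at most $2^{s-1}$ edges, so all degrees are bounded in terms of $s$.

\emph{Step 1: a single edge has $h\ge\err/8$.} Take the inner product of the first constraint in \eqref{eq:exp} with $Y^*\succeq0$. By \eqref{eq:trace},
\[
\sum_{u,v:\,P(u)\ne P(v)}\SE[w_{uv}x_ux_v]=\Lap(H)\bullet Y^*\ge\frac a2\,\err .
\]
Only edges of $\Aout$ contribute to the sum. By Lemma~\ref{lem:weights} with $j=1$, replacing $x_ux_v$ by $f_uf_v$ loses at most $2\dout\err\le a\err/4$. Now divide by $2a$.

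\emph{Step 2: deleting a leaf does not decrease $h$.} The second constraint in \eqref{eq:exp} gives
\begin{equation}\label{eq:leaf}
\SE\Bigl[F\sum_uK_{vu}f_u\Bigr]\le\SE[F]\qquad\text{whenever }F\unrhd0 .
\end{equation}
Apply this to the sum over the image of the leaf.

\emph{Step 3: $h(\cT_0)\ge8^{-2^{s-1}}\err$.} Let $\cT$ be a tree with $h(\cT)\ge c\,\err$, where $c>0$, and let $i$ be one of its vertices. Write $h(\cT)=\sum_v\SE[f_vR_v]$, where $R_v$ is the sum over maps with $\varphi(i)=v$, without the factor $f_v$. Let $\cT'$ consist of two copies of $\cT$ glued at $i$. Since $\SE[f_v(R_v-c)^2]\ge0$,
\[
h(\cT')=\sum_v\SE[f_vR_v^2]\ \ge\ 2c\,h(\cT)-c^2\err\ \ge\ c^2\err .
\]
Gluing at $i$ gives $i$ a new neighbor. Starting from one edge of $\cT_0$, we can therefore add the other $s-1$ edges one at a time, with one gluing for each. The resulting tree contains $\cT_0$ and has $h\ge8^{-2^{s-1}}\err$. Step 2 finishes the argument.

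\emph{Step 4: $h(\cT_0)=o(1)\,\err$.} Consider first the maps with $\varphi(i)=\varphi(j)$, for fixed $i\ne j$. Delete leaves one at a time until only $i$ remains. For each vertex other than $j$, use \eqref{eq:leaf}. When $j$ is deleted its image is forced, so it contributes a factor $\unlhd\,1/(2a)$. Hence all non-injective maps together contribute at most $(s+1)^2\err/a$.

An injective map contributes only if it is a homomorphism into $A_0$. If it sends the roots to $u_0,\dots,u_r$, its term is at most $(2a)^{-s}\,\SE[f_{u_0}x_{u_1}\cdots x_{u_r}]$. By Lemma~\ref{lem:ext}, the injective maps contribute at most
\[
\frac{O(\log^bn)}{a^s}\sum_{u_0}\SE\Bigl[f_{u_0}\Bigl(\sum_ux_u\Bigr)^r\Bigr]=\frac{O(\log^bn)\,m^r}{a^s}\,\err=o(1)\,\err ,
\]
because $a^s\ge m^r\log^sn$ and $b<s$.

For large $n$, Steps 3 and 4 force $\err=0$, that is, $Y=Y^*$. \qed

\section{Proof of Theorem~\ref{thm:log}}\label{app:log}

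The last sentence of the theorem holds because $\alpha-\beta=(\sqrt\alpha-\sqrt\beta)(\sqrt\alpha+\sqrt\beta)>2\sqrt\beta$. By Section~\ref{sec:adv} we may ignore the adversary. Let $\mu=m(p-q)=(\alpha-\beta)\log m$ and $B=A-\E A$. Define
\[
b_{v,t}=\sum_{u\in P_t}B_{uv},\qquad \bar b_{st}=\sum_{v\in P_s}b_{v,t},\qquad \xi_v=\max_t\,(b_{v,t}-b_{v,P(v)})\ \ge0 .
\]
For a small constant $\eta>0$, let $T=\{v:\xi_v>\eta\mu\}$. The following hold with probability $1-o(1)$.

\begin{enumerate}
\item[(a)] \emph{$\|B\|\le(1-4\eta)\mu$.} Use Fact~\ref{fact:norm} with $\sigma^2=mp+nq=(\beta\gamma+o(1))\log^2m$.

\item[(b)] \emph{$\max_{s,t}|\bar b_{st}|=o(m)$.} This follows from Bernstein's inequality.

\item[(c)] \emph{$\xi_v\le(1-4\eta)\mu$ for all $v$.} For $t\ne P(v)$ we have $b_{v,t}-b_{v,P(v)}=\delta_{v\to t}-\din(v)+\mu-p$. With $\lambda=\frac12\log(\alpha/\beta)$,
\[
\E\,e^{\lambda(\delta_{v\to t}-\din(v))}=O\bigl(m^{-(\sqrt\alpha-\sqrt\beta)^2}\bigr).
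\]
Apply Markov's inequality and a union bound over the $nk=m^{1+o(1)}$ pairs $(v,t)$.

\item[(d)] \emph{$|T|\le n^{1-\Omega(1)}$, and $\sum_{u\in T}|B_{uv}|=O(1)$ for all $v$.} By Bernstein's inequality, $\Pr(\xi_u>\eta\mu/2)\le n^{-c}$ for some $c>0$. The same bound holds if a bounded number of entries of $B$ are left out of the sums. Markov's inequality gives the bound on $|T|$, and so $p|T|=o(1)$. Now fix distinct vertices $v,u_1,\dots,u_j$, and leave out the entries of $B$ among them. This changes each $\xi_{u_i}$ by at most $j$. The modified variables are independent of each other and of the edges $vu_i$. So some vertex has $j$ neighbors in $T$ with probability at most $n(np)^jn^{-cj}$. As $np=O(\log^2n)$, this is $o(1)$ for a large constant $j$.
\end{enumerate}

Let $Y$ satisfy the constraints in \eqref{eq:basic} and \eqref{eq:tri}. Put $\bar y_{st}=\frac1m\sum_{v\in P_s}y_{vt}$ and $\bar e_s=1-\bar y_{ss}$. Then $m\sum_s\bar e_s=\err$, and
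\begin{equation}\label{eq:Z}
Z_{uv}=Y_{uv}-y_{u,P(v)}-y_{v,P(u)}+\bar y_{P(u)P(v)},\qquad Z_{vv}=2e_v-\bar e_{P(v)} .
\end{equation}
Since $\E A=(p-q)Y^*+qJ-pI$, we have $\E A\bullet(Y^*-Y)=\mu\err$. Using \eqref{eq:Z} and $\sum_ty_{vt}=\sum_t\bar y_{st}=1$,
\[
B\bullet(Y-Y^*)=B\bullet Z+2\sum_v\sum_{t\ne P(v)}(b_{v,t}-b_{v,P(v)})\,y_{vt}-\sum_s\sum_{t\ne s}(\bar b_{st}-\bar b_{ss})\,\bar y_{st}.
\]
We bound the three terms in reverse order. The last one is $o(1)\,\err$ by (b).

The middle term is at most $2\sum_v\xi_ve_v$. By (c) and (d), $\sum_{v\in P_s}\xi_v\le(\eta+o(1))\mu m$ for each $s$. So \eqref{eq:Z} gives
\[
2\sum_v\xi_ve_v=\sum_v\xi_vZ_{vv}+\sum_v\xi_v\bar e_{P(v)}\le\sum_v\xi_vZ_{vv}+(\eta+o(1))\mu\err .
\]

The first term is where the triangle inequalities enter. They give $|Y_{uv}-Y_{uv'}|\le1-Y_{vv'}$. Averaging over $v'$ in the cluster of $v$ yields $|Y_{uv}-y_{u,P(v)}|\le e_v$. Averaging this over the cluster of $u$ yields $|y_{v,P(u)}-\bar y_{P(u)P(v)}|\le e_v$. Hence $|Z_{uv}|\le2e_v$. By (d), the pairs meeting $T$ contribute at most
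\[
4\sum_ve_v\sum_{u\in T}|B_{uv}|=O(\err)
\]
to $B\bullet Z$. The other pairs contribute at most $\|B\|\sum_{v\notin T}Z_{vv}$.

Altogether,
\[
A\bullet(Y^*-Y)\ge\sum_{v\in T}(\mu-\xi_v)Z_{vv}+\sum_{v\notin T}(\mu-\xi_v-\|B\|)Z_{vv}-(\eta+o(1))\mu\err .
\]
By (a) and (c), every coefficient of $Z_{vv}$ is at least $3\eta\mu$. So the right side is at least $(2\eta-o(1))\mu\err$, which is positive unless $Y=Y^*$. \qed

\end{document}
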